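\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{define}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{retreewidth}{Theorem~\ref{thm:treewidth}}
\newtheorem*{regenus}{Theorem~\ref{thm:genus}}
\newtheorem*{reminor}{Theorem~\ref{thm:minor}}
\newtheorem*{redouble}{Theorem~\ref{thm:double}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\bary}{bar}
\DeclareMathOperator{\supp}{supp}

\begin{document}

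\title{Few slopes and few distances for graphs with an excluded minor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{slope number} of a graph is the least number of edge slopes in a straight-line drawing of it, and its \emph{distance number} is the least number of edge lengths. For $n$-vertex graphs of bounded degree and bounded treewidth, the best known bound on both parameters has been $O(\log n)$ since 2007--08. We prove that both are bounded by a constant, and that this holds for all bounded-degree graphs excluding a fixed minor. For bounded treewidth and for bounded genus our bounds are polynomial in the maximum degree. We also give explicit graphs of maximum degree seven for which both parameters are unbounded.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $G$ be a finite simple graph. A \emph{drawing} of $G$ sends its vertices to distinct points of the plane and each edge to the segment between its endpoints, so that no vertex lies in the interior of an edge. Edges are allowed to cross. A generic drawing gives every edge its own slope and its own length. We are interested in drawings at the other extreme, in which a few slopes, or a few lengths, serve for all the edges.

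\begin{define}[Slope number and distance number]
The \emph{slope number} $\sn(G)$ is the minimum, over all drawings of $G$, of the number of distinct edge slopes~\cite{WC}. The \emph{distance number} $\dn(G)$ is the minimum, over all drawings of $G$, of the number of distinct edge lengths~\cite{CDMW}.
\end{define}

Large degrees are an obstacle for both parameters, since $\sn(K_{1,\Delta})\geq\Delta/2$ and $\dn(K_{2,\Delta})\geq\sqrt{\Delta/2}$. They are not the only obstacle. Counting arguments show that graphs of maximum degree five can have arbitrarily large slope number~\cite{BMW,PP} and arbitrarily large distance number~\cite{CDMW}. One therefore asks which structural assumptions give a bound in terms of the maximum degree $\Delta$ alone.

Keszegh, Pach and P\'alv\"olgyi~\cite{KPP} showed that planar graphs can be drawn with $2^{O(\Delta)}$ slopes, even without crossings. Outerplanar graphs have bounded distance number~\cite{AF,BF}. For bounded treewidth, the following bound is due to Dujmovi\'c, Suderman and Wood~\cite{DSW} for slopes, and to Carmi, Dujmovi\'c, Morin and Wood~\cite{CDMW} for distances.

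\begin{thm}[Logarithmic bound]\label{thm:log}
Every graph $G$ on $n\geq2$ vertices with treewidth at most $t$ and maximum degree at most $\Delta$ satisfies
\[
\sn(G),\ \dn(G)=O_{t,\Delta}(\log n).
\]
\end{thm}

To our knowledge it has remained open, for both parameters, whether any dependence on $n$ is needed here. For the distance number we know of no bound independent of $n$ even for planar graphs of bounded degree. We settle these questions, and the corresponding question for every proper minor-closed class. Our starting point is the construction by which Dvir~\cite{Dvir} bounds the Sylvester--Gallai dimension of minor-free graphs from below, using generic homothetic copies of a gadget arranged on the pages of a book.

\subsection{Our results}

Our first theorem removes the logarithm from Theorem~\ref{thm:log}.

\begin{thm}[Bounded treewidth]\label{thm:treewidth}
Every graph $G$ with treewidth at most $t\geq1$ and maximum degree at most $\Delta\geq1$ satisfies
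\[
\sn(G),\ \dn(G)=O(t^2\Delta^3).
\]
\end{thm}

The second gives a polynomial bound on any fixed surface, orientable or not.

\begin{thm}[Bounded genus]\label{thm:genus}
For every $g\geq0$ there is a constant $C_g$ such that every graph $G$ with Euler genus at most $g$ and maximum degree at most $\Delta\geq2$ satisfies
\[
\sn(G),\ \dn(G)\leq\Delta^{C_g}.
\]
\end{thm}

The graphs $K_{1,\Delta}$ and $K_{2,\Delta}$ show that a power of $\Delta$ is necessary in both theorems. For planar graphs, Theorem~\ref{thm:genus} uses exponentially fewer slopes than~\cite{KPP}. Our drawings have crossings, however, so it does not improve their bound for crossing-free drawings.

The next theorem is the main result of the paper.

\begin{thm}[Excluded minor]\label{thm:minor}
For every graph $H$ and every $\Delta\geq1$ there is a constant $C_{H,\Delta}$ such that every $H$-minor-free graph $G$ with maximum degree at most $\Delta$ satisfies
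\[
\sn(G),\ \dn(G)\leq C_{H,\Delta}.
\]
\end{thm}

The proof uses a compactness argument and the graph minor structure theorem, and does not show that $C_{H,\Delta}$ is polynomial in $\Delta$.

Our last result goes in the opposite direction. The \emph{double} $G^{(2)}$ of $G$ is the strong product $G\boxtimes K_2$. It has two adjacent vertices $(v,0),(v,1)$ for each vertex $v$ of $G$, and all four edges $(u,i)(v,j)$ for each edge $uv$.

\begin{thm}[Doubled graphs]\label{thm:double}
For every integer $s\geq1$ and every $\eps>0$ there is an $N$ with the following property. If $\sn(G^{(2)})\leq s$ or $\dn(G^{(2)})\leq s$, then one can delete at most $\eps|E(G)|$ edges of $G$ so that every remaining component has at most $N$ vertices.
\end{thm}

Expanders cannot be broken up in this way. Hence the doubles of any explicit family of cubic expanders are explicit $7$-regular graphs on which both parameters tend to infinity. The earlier examples that we know of all come from counting. Our methods do not decide whether all graphs of maximum degree four have bounded slope number, a question left open in~\cite{BMW,PP}.

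\subsection{Proof overview}

In~\cite{Dvir}, a block of vertices is placed on homothetic copies of one gadget. Secants inside a copy then have directions from a fixed list. The homotheties are chosen generically, which rules out all unwanted coincidences at once~\cite[Lemma~2.2]{Dvir}. Different blocks are kept apart by giving each its own page of a book, with a coordinate that no other page uses.

In that construction the secants between different copies have pairwise distinct directions, and we need the opposite. So we make the \emph{gadget} generic and keep the homotheties under control. Each vertex $v$ receives a map $\gamma_v(z)=r_vz+b_v$ of the complex plane, and is drawn at the image under $\gamma_v$ of one point of the gadget. If the multipliers $r_v$ are real, the slope of an edge $uv$ depends only on the two gadget points and on the `step' $\gamma_u^{-1}\gamma_v$. If the multipliers have modulus one, the same is true of its length. It is thus enough to map $G$ into a group of such maps with few distinct steps and small fibers. (Translated copies of a gadget were already used in~\cite{DSW,CDMW}.)

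We have only two dimensions, so a page cannot have a new coordinate. It receives a new power of an indeterminate $\tau$ instead. A page is attached to an earlier one by a map $z\mapsto\tau z+j\sigma$, where $\sigma$ is another indeterminate, and further pages are attached to it by the same finite set of maps. The whole sequence of attachments can be read off from the resulting polynomial in $\tau$, so different pages never meet. (Transcendental parameters are used for a similar purpose in~\cite{AF}.) Together with a tree-partition, this already proves Theorem~\ref{thm:treewidth}.

For Theorems~\ref{thm:genus} and~\ref{thm:minor} a single page must hold a large graph. We first place this graph in hyperbolic $3$-space, with short edges and few vertices in any unit ball. We then round each point to a nearby group element. For planar graphs and slopes this is, in different language, the method of~\cite{KPP}, who round a circle packing to grids whose mesh is a power of $2$. We replace the circle packing by a meromorphic function of small degree, which exists on every surface. We also replace the number $2$ by an algebraic unit with one conjugate larger than $1$ and another on the unit circle. The first conjugate gives a drawing with few slopes and the second a drawing with few lengths. Finally, the structure theorem lets us cut a minor-free graph of bounded degree into pages, each of which is a bounded modification of a disjoint union of graphs on surfaces.

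For Theorem~\ref{thm:double} we run the first step backwards. A drawing of $G^{(2)}$ with few slopes or lengths produces maps $\gamma_v$ with few steps. These lie in a solvable group, and amenability gives the required partition.

\subsection{Paper organization}

Section~\ref{sec:constructions} contains the constructions common to the three upper bounds. Theorem~\ref{thm:treewidth} is proved in Section~\ref{sec:treewidth}, Theorem~\ref{thm:genus} in Section~\ref{sec:genus}, Theorem~\ref{thm:minor} in Section~\ref{sec:minor}, and Theorem~\ref{thm:double} in Section~\ref{sec:double}.

\section{Geometric constructions}\label{sec:constructions}

We identify the plane with $\C$. For a field $\K$, let $\Aff(\K)$ be the group of maps $z\mapsto rz+b$ with $r\in\K\setminus\{0\}$ and $b\in\K$, under composition. We call $r$ the \emph{multiplier} of the map.

\subsection{Generic copies}

\begin{define}[Framings]
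A \emph{framing} of $G$ in a group is a map $v\mapsto\gamma_v$ from $V(G)$ to the group. Its \emph{steps} are the elements $\gamma_u^{-1}\gamma_v$, where $(u,v)$ ranges over the ordered pairs of adjacent vertices. It is a \emph{$(k,w)$-framing} if it has at most $k$ distinct steps and takes each value at most $w$ times.
\end{define}

Multiplying all the $\gamma_v$ on the left by one element changes neither the steps nor the sizes of the fibers. The next lemma is our version of~\cite[Lemma~2.2]{Dvir}.

\begin{lem}[Generic copies]\label{lem:generic}
Let $G$ have maximum degree at most $\Delta$ and a $(k,w)$-framing in $\Aff(\C)$.
\begin{enumerate}
\item If all multipliers are real, then $\sn(G)\leq k(w+\Delta)^2$.
\item If all multipliers have modulus one, then $\dn(G)\leq k(w+\Delta)^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $m=w+\Delta$. Greedily choose a coloring $c\colon V(G)\to[m]$ in which distinct vertices $u,v$ have different colors whenever they are adjacent or $\gamma_u=\gamma_v$. For a gadget $(q_1,\ldots,q_m)\in\C^m$, set
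\[
p_v=\gamma_v(q_{c(v)}).
\]
We show that a generic gadget gives a drawing. All polynomials below are in the real and imaginary parts of the $q_i$.

For $u\neq v$, the polynomial $|p_u-p_v|^2$ is nonzero. If $c(u)\neq c(v)$, this is because $p_u$ can be moved while $p_v$ stays fixed. If $c(u)=c(v)$, it is because $\gamma_u\neq\gamma_v$.

Now let $uv$ be an edge and let $x$ be a third vertex. As $c(u)\neq c(v)$, one of the three vertices has a color not shared by the other two. Choose the gadget so that the other two are drawn at distinct points. By changing one $q_i$ we can then move the remaining vertex anywhere in the plane, without moving those two. Hence the signed area of the triangle $p_up_vp_x$ is a nonzero polynomial.

Take a gadget at which none of these finitely many polynomials vanishes. The points $p_v$ then form a drawing. If $r_u$ is the multiplier of $\gamma_u$, every edge $uv$ satisfies
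\[
p_v-p_u=r_u\Bigl((\gamma_u^{-1}\gamma_v)(q_{c(v)})-q_{c(u)}\Bigr).
\]
The second factor takes at most $km^2$ values. It determines the slope of the edge when $r_u$ is real, and its length when $|r_u|=1$.
\end{proof}

\subsection{One book for both parameters}

Let $\lambda\approx1.722$ be the largest real root of
\[
x^4-x^3-x^2-x+1.
\]
The substitution $y=x+1/x$ leads to $y^2-y-3=0$, with roots $(1\pm\sqrt{13})/2$. So the four roots of the quartic are $\lambda$, $\lambda^{-1}$, and a nonreal pair $\lambda',\overline{\lambda'}$ with $|\lambda'|=1$. The quartic is irreducible over $\Q$, since it has no rational root and $\lambda'+\overline{\lambda'}$ is irrational. Its constant term is $1$, so $\lambda$ is a unit of $\Z[\lambda]$. (Radchenko~\cite{Rad} used such a unit to construct unit distance graphs.)

Let $\zeta,\sigma,\tau$ be indeterminates and put $\K=\Q(\lambda)(\zeta,\sigma,\tau)$. We use the following two subgroups of $\Aff(\K)$:
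\begin{align*}
\Gamma&=\{z\mapsto\lambda^i\tau^jz+b:\ i,j\in\Z,\ b\in\K\},\\
\Gamma_0&=\{z\mapsto\lambda^iz+b:\ i\in\Z,\ b\in\Z[\lambda]+\zeta\Z[\lambda]\}.
\end{align*}

\begin{lem}[Conjugate drawings]\label{lem:conjugate}
If $G$ has maximum degree at most $\Delta$ and a $(k,w)$-framing in $\Gamma$, then
\[
\sn(G),\ \dn(G)\leq k(w+\Delta)^2.
\]
\end{lem}

\begin{proof}
Embed $\K$ in $\C$ in two ways. The first embedding fixes $\lambda$ and sends $\tau$ to a real transcendental number. The second sends $\lambda$ to $\lambda'$ and $\tau$ to a transcendental number of modulus one. In both cases send $\zeta,\sigma$ to numbers that, together with the image of $\tau$, are algebraically independent. Each embedding induces an injective homomorphism $\Gamma\to\Aff(\C)$, and hence a $(k,w)$-framing in $\Aff(\C)$. The multipliers are real in the first case and have modulus one in the second. Apply Lemma~\ref{lem:generic}.
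\end{proof}

Each page of our book will lie in a left coset of $\Gamma_0$. Pages are attached to one another by the maps
\[
h_j(z)=\tau z+j\sigma\qquad(j=1,2,\ldots).
\]
A \emph{word} is an expression
\[
\eta_0h_{j_1}\eta_1\cdots h_{j_m}\eta_m,
\qquad m\geq0,\quad\eta_0,\ldots,\eta_m\in\Gamma_0.
\]

\begin{lem}[Pages do not meet]\label{lem:words}
Distinct words represent distinct elements of $\Gamma$.
\end{lem}

\begin{proof}
We recover a word from the map that it represents. The exponent of $\tau$ in the multiplier is $m$. If $m=0$ we are done. Otherwise write $\eta_0(z)=\lambda^iz+b$. The value of the map at $0$ is a polynomial in $\tau$ over $\Q(\lambda)[\zeta,\sigma]$, with constant term
\[
b+j_1\lambda^i\sigma.
\]
Since $b$ does not involve $\sigma$, this determines $b$ and $j_1\lambda^i$. Replacing $\lambda$ by $\lambda'$ and taking the modulus gives $j_1$, and then $i$ is determined too. Cancel $\eta_0h_{j_1}$ and continue by induction on $m$.
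\end{proof}

\subsection{Filling a page from hyperbolic space}

Let $\HH^3=\{(x_1,x_2,y):y>0\}$ be hyperbolic $3$-space, with distance $d$. The following is a quantitative form of the regular maps of~\cite{BST}.

\begin{define}[Placements]
An \emph{$(L,w)$-placement} of $G$ is a map $\phi\colon V(G)\to\HH^3$ such that $d(\phi(u),\phi(v))\leq L$ for every edge $uv$, and every closed unit ball contains the images of at most $w$ vertices. We always take $L\geq1$.
\end{define}

We will use two immediate facts. First, a disjoint union of graphs with $(L,w)$-placements has an $(L,w)$-placement, obtained by moving the images far apart. Second, suppose that $V(F)\subseteq V(F')$ and that the ends of every edge of $F$ are at distance at most $\ell$ in $F'$. Then an $(L,w)$-placement of $F'$ restricts to an $(\ell L,w)$-placement of $F$.

The next lemma adapts the rounding step of~\cite{KPP} to the group $\Gamma_0$.

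\begin{lem}[Rounding]\label{lem:rounding}
There are an absolute integer constant $c_0$ and a map $\psi\colon\HH^3\to\Gamma_0$ such that
\begin{enumerate}
\item every fiber of $\psi$ is covered by $c_0$ unit balls;
\item for every $L\geq1$, the set $\Sigma_L=\{\psi(P)^{-1}\psi(P'):d(P,P')\leq L\}$ has at most $e^{c_0L}$ elements.
\end{enumerate}
In particular, if $\phi$ is an $(L,w)$-placement, then $\psi\circ\phi$ is an $(e^{c_0L},c_0w)$-framing with steps in $\Sigma_L$.
\end{lem}

\begin{proof}
Let $\iota\colon\Z[\lambda]\to\R\times\R\times\C$ be the ring embedding that sends $\lambda$ to $(\lambda,\lambda^{-1},\lambda')$. Its image is a full lattice in this four-dimensional real space. So there is a constant $\rho$ such that every point is within $\rho$ of the lattice in each coordinate.

Given $P=(x_1,x_2,y)$, let $i$ be the integer with $\lambda^i\leq y<\lambda^{i+1}$. For $\nu=1,2$, choose $\alpha_\nu\in\Z[\lambda]$ with $\iota(\alpha_\nu)$ within $\rho$ of $(\lambda^{-i}x_\nu,0,0)$ in each coordinate. Define
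\[
\psi(P)(z)=\lambda^i(z+\alpha_1+\zeta\alpha_2).
\]

The map $\psi(P)$ determines $i,\alpha_1,\alpha_2$. Its fiber is therefore contained in
\[
\lambda^i\cdot\bigl([\alpha_1-\rho,\alpha_1+\rho]\times[\alpha_2-\rho,\alpha_2+\rho]\times[1,\lambda]\bigr).
\]
Dilations and horizontal translations are isometries of $\HH^3$, so this is an isometric copy of one fixed compact set. This proves the first item.

Let $d(P,P')\leq L$, and use primes for the data $x'_\nu,y',i',\alpha'_\nu$ of $P'$. Then $e^{-L}\leq y'/y\leq e^L$ and $|x'_\nu-x_\nu|\leq e^Ly$. Put $j=i'-i$, so that $\lambda^{|j|}\leq\lambda e^L$. We have
\[
\psi(P)^{-1}\psi(P')(z)=\lambda^jz+\beta_1+\zeta\beta_2,
\qquad
\beta_\nu=\lambda^j\alpha'_\nu-\alpha_\nu\in\Z[\lambda].
\]
The first coordinate of $\iota(\beta_\nu)$ is
\[
\lambda^{-i}(x'_\nu-x_\nu)+O(\lambda^{|j|})=O(e^L).
\]
The other two coordinates are $O(\lambda^{|j|})=O(e^L)$, because those of $\iota(\alpha_\nu)$ and $\iota(\alpha'_\nu)$ have modulus at most $\rho$. There are thus $O(L)$ choices for $j$ and $O(e^{4L})$ choices for each $\beta_\nu$. This proves the second item.
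\end{proof}

The \emph{fold} along a plane of $\HH^3$ fixes one of the two closed half-spaces and reflects the other onto it. A fold does not increase distances, and the preimage of a unit ball is contained in two unit balls. Composing with a fold thus turns an $(L,w)$-placement into an $(L,2w)$-placement. Folds allow us to add a bounded number of vertices to a graph.

\begin{lem}[Folding]\label{lem:folding}
Let $F$ have maximum degree at most $D$, and let $W\subseteq V(F)$ have size at most $k$. If $F-W$ has an $(L,w)$-placement, then $F$ has an $(L,2^{kD}w+k)$-placement that is constant on $W$.
\end{lem}

\begin{proof}
The fold along the perpendicular bisector of two distinct points identifies them. The set $W$ has at most $kD$ neighbors in $F-W$, so after at most $kD$ folds they all have the same image. Send $W$ to this point, or to any point if $W$ has no neighbors.
\end{proof}

\section{Graphs of bounded treewidth}\label{sec:treewidth}

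In the case of bounded treewidth, each page will carry a single copy of the gadget.

\begin{retreewidth}[Bounded treewidth]
Every graph $G$ with treewidth at most $t\geq1$ and maximum degree at most $\Delta\geq1$ satisfies $\sn(G),\dn(G)=O(t^2\Delta^3)$.
\end{retreewidth}

A \emph{tree-partition} of $G$ is a partition $(V_x)_{x\in V(T)}$ of $V(G)$, indexed by a tree $T$, such that every edge lies within one part or joins two parts whose nodes are adjacent. We use the following refinement of a theorem from~\cite{DO}.

\begin{prop}[Tree-partitions~\cite{DW}]\label{prop:tree-partition}
Every graph with treewidth at most $t\geq1$ and maximum degree at most $\Delta\geq1$ has a tree-partition with parts of size $O(t\Delta)$ in which the tree has maximum degree $O(\Delta)$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:treewidth}]
Take such a tree-partition, root the tree, and number the children of each node $1,2,\ldots$. If the path from the root to $x$ passes through children numbered $j_1,\ldots,j_m$, put
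\[
\gamma_v=h_{j_1}\cdots h_{j_m}\qquad(v\in V_x).
\]
By Lemma~\ref{lem:words}, different nodes receive different elements. Every step is the identity or some $h_j^{\pm1}$ with $j=O(\Delta)$. So this is an $(O(\Delta),O(t\Delta))$-framing in $\Gamma$, and Lemma~\ref{lem:conjugate} applies.
\end{proof}

\section{Graphs on surfaces}\label{sec:genus}

A graph of bounded genus will fit on one page.

\begin{regenus}[Bounded genus]
For every $g\geq0$ there is a constant $C_g$ such that every graph $G$ with Euler genus at most $g$ and maximum degree at most $\Delta\geq2$ satisfies $\sn(G),\dn(G)\leq\Delta^{C_g}$.
\end{regenus}

\subsection{Preliminaries}

We identify the boundary of $\HH^3$ with the Riemann sphere $\widehat\C$, and also with the unit sphere of $\R^3$ through the ball model, whose center we call $o$. Isometries of $\HH^3$ act on the sphere, the orientation-preserving ones as M\"obius maps. A probability measure on the sphere is \emph{balanced} if its center of mass in $\R^3$ is the origin.

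\begin{prop}[Conformal barycenter~\cite{DE}]\label{prop:barycenter}
To every probability measure $\nu$ on the sphere without atoms one can assign a point $\bary(\nu)\in\HH^3$, so that $\bary(M_*\nu)=M(\bary(\nu))$ for every isometry $M$, and $\bary(\nu)=o$ if and only if $\nu$ is balanced.
\end{prop}

\begin{lem}[Barycenters do not escape]\label{lem:escape}
If $\nu_n\to\nu$ weakly, and none of these probability measures has atoms, then the sequence $\bary(\nu_n)$ is bounded.
\end{lem}

\begin{proof}
Choose M\"obius maps $M_n$ with $M_n(\bary(\nu_n))=o$. If the barycenters are unbounded, a subsequence of the $M_n$ converges to a constant, locally uniformly outside a single point of the sphere. Since $\nu$ gives that point no mass, the measures $(M_n)_*\nu_n$ converge along this subsequence to a point mass. This is impossible, because they are balanced.
\end{proof}

\subsection{Placing a graph of bounded genus}

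The use of a meromorphic function of small degree to transfer a problem from a surface to the sphere goes back to Yang and Yau~\cite{YY}. Kelner~\cite{Kel} applied it to graphs of bounded genus.

\begin{lem}[Surface placement]\label{lem:surface}
For all $g$ and $D$ there are $L$ and $w$ such that every graph with Euler genus at most $g$ and maximum degree at most $D$ has an $(L,w)$-placement.
\end{lem}

\begin{proof}
We may assume that the graph is connected and has at least three vertices. Embed it cellularly in a closed surface $\cS$ of Euler genus at most $g$. Inside a face with boundary walk $v_1,\ldots,v_k$, draw a new cycle $z_1,\ldots,z_k$, join each $z_i$ to $v_i$ and $v_{i+1}$, and triangulate the interior of the new cycle in a zigzag. Doing this in every face gives a triangulation $\cT$ of maximum degree at most $\max\{3D,6\}$. It suffices to place $\cT$.

Make every triangle equilateral with unit sides. Let $\widetilde\cS$ be the orientation double cover of $\cS$, with the lifted triangulation $\widetilde\cT$. The metric makes $\widetilde\cS$ a compact Riemann surface, with one or two components, each of genus at most $g$. The deck involution $\kappa$ is an antiholomorphic isometry. Put $m=2(g+1)$.

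\begin{claim}
There is a meromorphic function $f$ on $\widetilde\cS$, nonconstant on each component, that takes each value at most $m$ times and satisfies $f\circ\kappa=\overline f$.
\end{claim}

\begin{proof}
By the Riemann--Roch theorem, a component of $\widetilde\cS$ carries a nonconstant meromorphic function $f_0$ of degree at most $g+1$. Put $f_1=\overline{f_0\circ\kappa}$, which is also meromorphic. If there are two components, use $f_0$ on one and $f_1$ on the other. If there is one, then both $f_0+f_1$ and $\sqrt{-1}\,(f_0-f_1)$ have the required symmetry and at most $m$ poles, counted with multiplicity. At least one of the two is nonconstant.
\end{proof}

For a vertex $v$ of $\widetilde\cT$, let $U_v$ be its open star and let $\mu_v$ be the area measure on $U_v$, normalized to have mass one. The measure $f_*\mu_v$ has no atoms, so we may define
\[
\widetilde\phi(v)=\bary(f_*\mu_v).
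\]
By the \emph{area} of a meromorphic function on an open set we mean the spherical area of its image, counted with multiplicity.

\begin{claim}\label{claim:compactness}
There are $L\geq1$ and $c>0$, depending only on $g$ and $D$, with the following property. If $uv$ is an edge of $\widetilde\cT$ and $M$ is a M\"obius map with $M(\widetilde\phi(v))=o$, then $d(\widetilde\phi(u),\widetilde\phi(v))\leq L$, and the area of $M\circ f$ on $U_v$ is at least $c$.
\end{claim}

\begin{proof}
The connected Riemann surface $U=U_u\cup U_v$, with the measures $\mu_u,\mu_v$, is determined by how the triangles at $u$ and $v$ are glued. Since the degrees are bounded, there are finitely many possibilities. So if the claim fails, there are one such $U$ and meromorphic functions $F_n$ on $U$ with the following properties. Each $F_n$ takes every value at most $m$ times, and $(F_n)_*\mu_v$ is balanced. Moreover, either $\bary((F_n)_*\mu_u)$ tends to infinity, or the area of $F_n$ on $U_v$ tends to zero.

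The sets $F_n^{-1}(\{0,1,\infty\})$ have at most $3m$ points each. After passing to a subsequence, they accumulate in $U$ only at a finite set $Z$. By Montel's theorem, a further subsequence converges locally uniformly on $U\setminus Z$ to a holomorphic map $F\colon U\setminus Z\to\widehat\C$. Dominated convergence gives
\[
(F_n)_*\mu_u\to F_*\mu_u,\qquad(F_n)_*\mu_v\to F_*\mu_v.
\]
In particular $F_*\mu_v$ is balanced, so $F$ is not constant. Since $U\setminus Z$ is connected, the fibers of $F$ are countable, and so $F_*\mu_u$ has no atoms. Lemma~\ref{lem:escape} now excludes the first alternative. The area of $F$ on $U_v\setminus Z$ is positive, so Fatou's lemma excludes the second.
\end{proof}

It remains to count the vertices $v$ for which $\widetilde\phi(v)$ lies in a given unit ball. Choose a M\"obius map $M_0$ sending the center of the ball to $o$. A M\"obius map that moves $o$ by at most $1$ changes spherical areas by a factor of at most $e^2$. By Claim~\ref{claim:compactness}, the area of $M_0\circ f$ on $U_v$ is thus at least $c/e^2$ for each such $v$. The total area of $M_0\circ f$ is at most $4\pi m$, and each point lies in at most three open stars. So there are at most $12\pi e^2m/c$ such vertices, and $\widetilde\phi$ is a placement of $\widetilde\cT$ with parameters depending only on $g$ and $D$.

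Finally, $f\circ\kappa=\overline f$ implies that $\widetilde\phi(\kappa v)$ is the reflection of $\widetilde\phi(v)$ in the plane bounded by $\R\cup\{\infty\}$. After we fold along this plane, $v$ and $\kappa v$ have the same image. The folded map therefore descends to a placement of $\cT$. This completes the proof of Lemma~\ref{lem:surface}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:genus}}

Embed $G$ in a surface of Euler genus at most $g$. Replace each nonisolated vertex $v$ by a rooted binary tree of depth at most $\lceil\log_2\Delta\rceil$, drawn in a small disc around $v$, whose leaves take over the edges at $v$ in their cyclic order. Identify $v$ with the root. The resulting graph $G'$ lies in the same surface and has maximum degree at most three. Adjacent vertices of $G$ are at distance at most $2\lceil\log_2\Delta\rceil+1$ in $G'$.

Lemma~\ref{lem:surface}, applied to $G'$ with $D=3$, now gives an $(O_g(\log\Delta),O_g(1))$-placement of $G$. By Lemma~\ref{lem:rounding}, $G$ has a $(\Delta^{O_g(1)},O_g(1))$-framing in $\Gamma_0$. The theorem follows from Lemma~\ref{lem:conjugate}.
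\qed

\section{Graphs with an excluded minor}\label{sec:minor}

We now combine the tree of pages from Section~\ref{sec:treewidth} with the large pages from Section~\ref{sec:genus}.

\begin{reminor}[Excluded minor]
For every graph $H$ and every $\Delta\geq1$ there is a constant $C_{H,\Delta}$ such that every $H$-minor-free graph $G$ with maximum degree at most $\Delta$ satisfies $\sn(G),\dn(G)\leq C_{H,\Delta}$.
\end{reminor}

\subsection{Preliminaries}

A \emph{tree-decomposition} of $G$ is a family of vertex sets $(B_y)_{y\in V(T)}$, called \emph{bags} and indexed by a tree $T$. Every edge of $G$ must lie in some bag, and the nodes whose bags contain a given vertex must form a nonempty subtree. When $T$ is a path we speak of a \emph{path-decomposition}. The \emph{adhesion set} of a tree edge $yz$ is $B_y\cap B_z$. The \emph{torso} at $y$ is obtained from $G[B_y]$ by making a clique of the adhesion set of each tree edge at $y$.

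\begin{define}[Almost embeddable graphs]
A graph $J$ is \emph{$a$-almost embeddable} if there is a set $A$ of at most $a$ vertices such that $J-A=J_0\cup J_1\cup\cdots\cup J_s$, with $s\leq a$, where:
\begin{enumerate}
\item $J_0$ is embedded in a surface of Euler genus at most $a$, and $J_1,\ldots,J_s$ are pairwise vertex-disjoint;
\item there are pairwise disjoint closed discs $D_1,\ldots,D_s$ in the surface, and $D_i$ meets $J_0$ exactly in the vertices of $V(J_0)\cap V(J_i)$, all of which lie on its boundary;
\item for each $i\geq1$ these vertices can be listed in their cyclic order as $x_1,\ldots,x_m$ so that $J_i$ has a path-decomposition $(B_1,\ldots,B_m)$ with $x_j\in B_j$ and $|B_j|\leq a$.
\end{enumerate}
\end{define}

\begin{thm}[Structure theorem~\cite{RS}]\label{thm:structure}
For every graph $H$ there is an integer $a\geq1$ such that every $H$-minor-free graph has a tree-decomposition whose adhesion sets have size at most $a$ and whose torsos are $a$-almost embeddable.
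\end{thm}

The torsos may have large degrees even when $G$ does not. We will only need to place subgraphs of them that have bounded degree.

\begin{lem}[Almost embeddable placement]\label{lem:almost}
For all $a$ and $D$ there are $L$ and $w$ such that every subgraph $F$ of an $a$-almost embeddable graph has an $(L,w)$-placement, provided that $F$ has maximum degree at most $D$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:folding} it suffices to place $F-A$. We draw this graph in the surface with few crossings on each edge. Edges that belong to $J_0$ are drawn as they are.

Fix $i\geq1$. Give each vertex $v$ of $J_i$ an index $j(v)$ with $v\in B_{j(v)}$, taking $j(x_j)=j$. Arrange the vertices of $J_i$ around the boundary of $D_i$ in nondecreasing order of index, leaving the $x_j$ where they are. Draw the remaining edges of $F$ that belong to $J_i$ as chords of $D_i$. We do this so that two chords cross only if their ends alternate, no two cross more than once, and no three cross at one point.

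Suppose that a chord $xy$ crosses the chord $uv$. Then one of $u,v$, say $u$, lies between $x$ and $y$ in the linear order. So $j(u)$ lies between $j(x)$ and $j(y)$, possibly with equality. The bags containing $x$ and the bags containing $y$ form two intervals, which intersect because $xy$ is an edge. Hence $B_{j(u)}$ contains $x$ or $y$. Every chord crossing $uv$ thus has an end in $B_{j(u)}\cup B_{j(v)}$, and there are at most $2aD$ such chords.

Replace each crossing by a new vertex. This gives a graph $F'$ with Euler genus at most $a$ and maximum degree at most $\max\{D,4\}$. Adjacent vertices of $F-A$ are at distance at most $2aD+1$ in $F'$. Apply Lemma~\ref{lem:surface} to $F'$ and restrict the placement.
\end{proof}

\subsection{Extracting one page}

Fix $H$ and $\Delta$. Let $a$ be given by Theorem~\ref{thm:structure}, and put
\[
K=2a\Delta.
\]
For $X\subseteq V(G)$ and a component $C$ of $G-X$, let $N(C)\subseteq X$ be the set of neighbors of $C$. Let $G_X$ be the graph obtained from $G[X]$ by making every $N(C)$ a clique.

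In the next lemma, $S$ should be thought of as the set of vertices joined to the previous page, and $X$ as the new page. The recursion is modeled on the construction of tree-partitions in~\cite{DO}.

\begin{lem}[Page extraction]\label{lem:page}
There are $L$ and $w$, depending only on $H$ and $\Delta$, with the following property. Let $G$ be $H$-minor-free with maximum degree at most $\Delta$, and let $S\subseteq V(G)$ satisfy $1\leq|S|\leq K$. Then there is a set $X$ with $S\subseteq X\subseteq V(G)$ such that
\begin{enumerate}
\item $|N(C)|\leq2a$ for every component $C$ of $G-X$;
\item $G_X$ has an $(L,w)$-placement that is constant on $S$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a tree-decomposition $(B_y)_{y\in V(T)}$ as in Theorem~\ref{thm:structure}. For each vertex of $S$, mark one node whose bag contains it. Let $T'$ be the smallest subtree containing the marked nodes. Let $Y$ consist of the marked nodes and the nodes of degree at least three in $T'$, so that $|Y|\leq2K$. Put
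\[
X=\bigcup_{y\in Y}B_y.
\]
Call an edge of $T'$ \emph{essential} if it has an end in $Y$. Since $T'$ is a subdivision of a tree with vertex set $Y$, there are at most $2|Y|\leq4K$ essential edges. Let $W$ be the union of $S$ and the adhesion sets of the essential edges. Then
\begin{equation}\label{eq:W}
S\subseteq W\subseteq X,\qquad|W|\leq(4a+1)K.
\end{equation}

Let $C$ be a component of $G-X$. The nodes whose bags meet $C$ lie in a single component $Q$ of $T-Y$. At most two tree edges join $Q$ to $Y$, since otherwise $Q$ would contain a node of degree at least three in $T'$. A vertex of $N(C)$ lies both in a bag of $Q$ and in a bag of $Y$, and hence in the adhesion set of one of these edges. This proves the first item. Moreover, if there are two such edges then both are essential. So
\begin{equation}\label{eq:alternative}
N(C)\subseteq W,\quad\text{or}\quad N(C)\subseteq B_y\cap B_z\ \text{ for a tree edge $yz$ with $y\in Y$}.
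\end{equation}
Each edge of $G$ leaving $X$ gives its end in $X$ fewer than $2a$ new neighbors in $G_X$. Hence $G_X$ has maximum degree at most $2a\Delta$.

\begin{claim}\label{claim:union}
The graph $G_X-W$ is a disjoint union of subgraphs of torsos.
\end{claim}

\begin{proof}
Let $y,y'\in Y$ be distinct, and let $yz$ be the first edge on the path from $y$ to $y'$. This edge is essential. A vertex of $B_y\cap B_{y'}$ lies in its adhesion set, and hence in $W$. So the sets $B_y\setminus W$, $y\in Y$, partition $X\setminus W$.

Suppose that $uv$ is an edge of $G$ with $u\in B_y$ and $v\in B_{y'}$. The subtrees of $u$ and $v$ intersect, so their union contains the path from $y$ to $y'$. One of them contains the edge $yz$, and so $u$ or $v$ lies in $W$. Thus every edge of $G[X]-W$ lies within one set $B_y\setminus W$, and is an edge of the torso at $y$. By~\eqref{eq:alternative}, the same holds for every edge of $G_X-W$ that comes from a clique $N(C)$.
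\end{proof}

By Claim~\ref{claim:union} and Lemma~\ref{lem:almost}, the graph $G_X-W$ has a placement whose parameters depend only on $a$ and $\Delta$. Using~\eqref{eq:W} and Lemma~\ref{lem:folding}, we obtain such a placement of $G_X$ that is constant on $W$, and hence on $S$. This completes the proof of Lemma~\ref{lem:page}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:minor}}

Let $L$ and $w$ be given by Lemma~\ref{lem:page}. Let $\psi$, $c_0$ and $\Sigma_L$ be as in Lemma~\ref{lem:rounding}, and note that $\Sigma_L$ contains the identity. Put $w'=c_0w$ and
\[
\Sigma=\Sigma_L\cup\bigl\{(\eta h_j)^{\pm1}:\eta\in\Sigma_L,\ 1\leq j\leq w'\Delta\bigr\}.
\]
This is a finite subset of $\Gamma$ that depends only on $H$ and $\Delta$.

\begin{claim}\label{claim:book}
Let $G$ be connected and $H$-minor-free with maximum degree at most $\Delta$, and let $S\subseteq V(G)$ satisfy $1\leq|S|\leq K$. Then $G$ has a framing $v\mapsto\gamma_v$ in $\Gamma$ such that
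\begin{enumerate}
\item every $\gamma_v$ is represented by a word, and $\gamma_v$ is the identity for $v\in S$;
\item every step lies in $\Sigma$;
\item every value is taken at most $w'$ times.
\end{enumerate}
\end{claim}

\begin{proof}
We use induction on $|V(G)|$. Let $X$ and the placement $\phi$ of $G_X$ be given by Lemma~\ref{lem:page}. Choose $v_0\in S$ and put
\[
\gamma_v=\psi(\phi(v_0))^{-1}\psi(\phi(v))\in\Gamma_0\qquad(v\in X).
\]
By Lemma~\ref{lem:rounding}, this is a framing of $G_X$ with steps in $\Sigma_L$ that takes each value at most $w'$ times. It sends $S$ to the identity.

For each component $C$ of $G-X$, choose a vertex $u_C\in N(C)$. At most $w'\Delta$ components have any given value of $\gamma_{u_C}$. We can therefore choose indices $1\leq j_C\leq w'\Delta$ so that the pairs $(\gamma_{u_C},j_C)$ are distinct.

Let $S_C$ be the set of vertices of $C$ with a neighbor in $X$. It is nonempty, and $|S_C|\leq\Delta|N(C)|\leq K$. By induction, $C$ has a framing $v\mapsto\gamma^C_v$ satisfying the three items for $S_C$. We attach it by setting
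\[
\gamma_v=\gamma_{u_C}\,h_{j_C}\,\gamma^C_v\qquad(v\in V(C)).
\]
The first item is then clear.

For the second item, steps within $X$ lie in $\Sigma_L$, and steps within a component $C$ are those of $\gamma^C$. Any other edge joins some $u\in N(C)$ to some $v\in S_C$. Since $\gamma^C_v$ is the identity,
\[
\gamma_u^{-1}\gamma_v=(\gamma_u^{-1}\gamma_{u_C})\,h_{j_C}.
\]
The vertices $u$ and $u_C$ are equal or adjacent in $G_X$, so $\gamma_u^{-1}\gamma_{u_C}\in\Sigma_L$. Hence this step and its inverse lie in $\Sigma$.

For the third item we use Lemma~\ref{lem:words}. The word for $\gamma_v$ contains no $h_j$ precisely when $v\in X$. Otherwise its first two letters are $\gamma_{u_C}$ and $h_{j_C}$, which determine $C$, and the remaining letters give $\gamma^C_v$. So every fiber is a fiber of the framing of $X$ or of one of the framings $\gamma^C$, and has size at most $w'$.
\end{proof}

Now let $G$ be any $H$-minor-free graph with maximum degree at most $\Delta$. Apply Claim~\ref{claim:book} to each component, with $S$ a single vertex, and multiply the framing of the $i$th component on the left by $h_i$. This does not change the steps, and by Lemma~\ref{lem:words} different components now have disjoint images. We obtain a $(|\Sigma|,w')$-framing of $G$ in $\Gamma$. Lemma~\ref{lem:conjugate} gives
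\[
\sn(G),\ \dn(G)\leq|\Sigma|(w'+\Delta)^2.
\]
This completes the proof of Theorem~\ref{thm:minor}.
\qed

\section{Doubled graphs}\label{sec:double}

A $(k,w)$-framing of $G$ gives a $(k+1,2w)$-framing of $G^{(2)}$, so our upper bounds extend to the doubles of the graphs considered above. We now show that, for doubles, every drawing with few slopes or few lengths yields a framing. This gives the last theorem.

\begin{redouble}[Doubled graphs]
For every integer $s\geq1$ and every $\eps>0$ there is an $N$ with the following property. If $\sn(G^{(2)})\leq s$ or $\dn(G^{(2)})\leq s$, then one can delete at most $\eps|E(G)|$ edges of $G$ so that every remaining component has at most $N$ vertices.
\end{redouble}

\begin{lem}[From drawings to framings]\label{lem:converse}
If $\sn(G^{(2)})\leq s$ or $\dn(G^{(2)})\leq s$, then $G$ has a $(4s^6,1)$-framing in $\Aff(\C)$.
\end{lem}

\begin{proof}
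Take a drawing of $G^{(2)}$ with at most $s$ slopes or at most $s$ lengths, and let $p_{v,i}$ be the position of $(v,i)$. Put
\[
\gamma_v(z)=p_{v,0}+(p_{v,1}-p_{v,0})z.
\]
These maps are distinct, since $\gamma_v(0)=p_{v,0}$. Let $uv\in E(G)$ and $i\in\{0,1\}$. The vertices $(u,0),(u,1),(v,i)$ are pairwise adjacent, so their points form a nondegenerate triangle. The number
\[
(\gamma_u^{-1}\gamma_v)(i)=\frac{p_{v,i}-p_{u,0}}{p_{u,1}-p_{u,0}}
\]
is determined by the slopes of the three sides of this triangle. It is also determined, up to complex conjugation, by their lengths. In either case it takes at most $2s^3$ values. An element of $\Aff(\C)$ is determined by its values at $0$ and $1$, so there are at most $4s^6$ steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:double}]
Put $k=4s^6$. The free metabelian group on generators $x_1,\ldots,x_k$ is solvable and hence amenable. So it has a finite nonempty subset $F$ with $|x_iF\,\triangle\,F|\leq\eps|F|$ for every $i$. We take $N=|F|$, which depends only on $s$ and $\eps$.

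Let $v\mapsto\gamma_v$ be the framing from Lemma~\ref{lem:converse}. The group $\Aff(\C)$ is metabelian, so there is a homomorphism from the free metabelian group to $\Aff(\C)$ under which every step is the image of some $x_i$. Let $\mu$ be the image of the uniform measure on $F$, and let $\mu_v=\gamma_v\mu$ be its left translate by $\gamma_v$. Then $|\supp\mu|\leq N$, and every edge $uv$ satisfies
\[
\|\mu_u-\mu_v\|_1=\|\mu-\gamma_u^{-1}\gamma_v\mu\|_1\leq\eps.
\]

We round these measures by correlated sampling, as in~\cite{KT}. Let $\Omega$ be the union of their supports, and put
\[
R_v=\{(x,y)\in\Omega\times[0,1]:y<\mu_v(x)\}.
\]
Each $R_v$ has measure one for the product of counting measure and Lebesgue measure. Draw an infinite sequence of independent uniform points of $\Omega\times[0,1]$, and let $\xi_v$ be the first coordinate of the first point that lands in $R_v$. If $\xi_u\neq\xi_v$, then the first point landing in $R_u\cup R_v$ lies in $R_u\triangle R_v$. For an edge $uv$, this has probability at most $\|\mu_u-\mu_v\|_1\leq\eps$.

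Hence, for some outcome, at most $\eps|E(G)|$ edges $uv$ have $\xi_u\neq\xi_v$. Delete them. On each remaining component, $\xi_v$ takes a single value $\xi$. Every vertex $v$ of that component satisfies $\gamma_v\in\xi\cdot(\supp\mu)^{-1}$. Since the $\gamma_v$ are distinct, the component has at most $N$ vertices.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} N.~Alon and O.~N. Feldheim. Drawing outerplanar graphs using three edge lengths. \emph{Comput. Geom.} 48 (2015), 260--267.

\bibitem{BF} Z.~Bakhajian and O.~N. Feldheim. Drawing outerplanar graphs using thirteen edge lengths. \emph{Comput. Geom.} 110 (2023).

\bibitem{BMW} J.~Bar\'at, J.~Matou\v{s}ek and D.~R. Wood. Bounded-degree graphs have arbitrarily large geometric thickness. \emph{Electron. J. Combin.} 13 (2006), R3.

\bibitem{BST} I.~Benjamini, O.~Schramm and \'A.~Tim\'ar. On the separation profile of infinite graphs. \emph{Groups Geom. Dyn.} 6 (2012), 639--658.

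\bibitem{CDMW} P.~Carmi, V.~Dujmovi\'c, P.~Morin and D.~R. Wood. Distinct distances in graph drawings. \emph{Electron. J. Combin.} 15 (2008), R107.

\bibitem{DO} G.~Ding and B.~Oporowski. Some results on tree decomposition of graphs. \emph{J. Graph Theory} 20 (1995), 481--499.

\bibitem{DW} M.~Distel and D.~R. Wood. Tree-partitions with small bounded degree trees. arXiv:2210.12577.

\bibitem{DE} A.~Douady and C.~J. Earle. Conformally natural extension of homeomorphisms of the circle. \emph{Acta Math.} 157 (1986), 23--48.

\bibitem{DSW} V.~Dujmovi\'c, M.~Suderman and D.~R. Wood. Graph drawings with few slopes. \emph{Comput. Geom.} 38 (2007), 181--193.

\bibitem{Dvir} Z.~Dvir. The Sylvester--Gallai dimension of graphs. arXiv preprint, August 2026.

\bibitem{Kel} J.~A. Kelner. Spectral partitioning, eigenvalue bounds, and circle packings for graphs of bounded genus. \emph{SIAM J. Comput.} 35 (2006), 882--902.

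\bibitem{KPP} B.~Keszegh, J.~Pach and D.~P\'alv\"olgyi. Drawing planar graphs of bounded degree with few slopes. \emph{SIAM J. Discrete Math.} 27 (2013), 1171--1183.

\bibitem{KT} J.~Kleinberg and \'E.~Tardos. Approximation algorithms for classification problems with pairwise relationships: metric labeling and Markov random fields. \emph{J. ACM} 49 (2002), 616--639.

\bibitem{PP} J.~Pach and D.~P\'alv\"olgyi. Bounded-degree graphs can have arbitrarily large slope numbers. \emph{Electron. J. Combin.} 13 (2006), N1.

\bibitem{Rad} D.~Radchenko. Unit distance graphs and algebraic integers. \emph{Discrete Comput. Geom.} 66 (2021), 269--272.

\bibitem{RS} N.~Robertson and P.~D. Seymour. Graph minors. XVI. Excluding a non-planar graph. \emph{J. Combin. Theory Ser. B} 89 (2003), 43--76.

\bibitem{WC} G.~A. Wade and J.-H. Chu. Drawability of complete graphs using a minimal slope set. \emph{Comput. J.} 37 (1994), 139--142.

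\bibitem{YY} P.~C. Yang and S.-T. Yau. Eigenvalues of the Laplacian of compact Riemann surfaces and minimal submanifolds. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)} 7 (1980), 55--63.

\end{thebibliography}

\end{document}
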